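\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\EE{{\mathcal E}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\newcommand{\qv}[1]{\langle #1\rangle}

\title[A short proof of strong propagation of chaos]{A short proof of strong propagation of chaos for McKean-Vlasov equations, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Lacker's strong propagation of chaos theorem for diffusions with bounded measurable drift. Apart from Girsanov's theorem and the upper bound in Sanov's theorem, the proof needs one elementary $L^p$ inequality for stochastic exponentials. That inequality also produces the best possible constant in the theorem's large deviation bound. The constant $e^{-LT}$ of the original statement is recovered, and in general improved, when $LT \ge x_* \approx 1.594$. For smaller $LT$ we show by example that $e^{-LT}$ is incorrect.
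\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large-$n$ behavior of the particle system
\[
dX^{n,i}_t = b(t,X^{n,i},\widehat\mu^n)dt + \sigma(t,X^{n,i})dW^i_t, \qquad \widehat\mu^n = \frac1n\sum_{j=1}^n\delta_{X^{n,j}},
\]
where $\sigma$ is invertible and $\sigma^{-1}b$ is bounded, with no continuity of $b$ in time or space. The expected limit is a solution $\mu$ of the associated McKean-Vlasov equation, and classical propagation of chaos \cite{sznitman} establishes this in the sense of weak convergence. Lacker \cite{lacker} obtained much more, assuming that the dependence of $b$ on the measure is controlled by relative entropy. He showed that $\widehat\mu^n$ concentrates exponentially fast near $\mu$ in the topology generated by bounded measurable functions, and that the law of $k$ particles tends to $\mu^{\otimes k}$ in total variation.

We prove this theorem by estimating a single quantity. Let $Z_T$ be the density of the particle system with respect to $n$ independent copies of the limit. We show that
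\begin{equation}\label{eq:intro}
\|Z_T\|_{L^p} = e^{o(n)} \quad \text{for an explicit range of } p>1.
\end{equation}
H\"older's inequality then carries Sanov's bound over from the independent particles to the interacting ones. To obtain \eqref{eq:intro}, we let the exponent decrease as time advances. This yields Lemma \ref{le:key}, a statement about an arbitrary stochastic exponential that involves no particles and no limit in $n$.

The comparison with independent particles by Girsanov's theorem goes back at least to Dawson and G\"artner \cite{dawson-gartner}. From \cite{lacker} we take its combination with Sanov's theorem on short time intervals, the use of the identity \eqref{eq:power}, and the idea of decoupling only $k$ particles; for the last, see also \cite{jtt}. The proof in \cite{lacker} runs a backward induction on conditional probabilities of the rare event. Each step uses Bayes' rule, two H\"older inequalities with free parameters, and Varadhan's lemma, and the argument is completed using compactness of entropy level sets. Lemma \ref{le:key} replaces that induction with one H\"older inequality per interval, and we need no conditional probabilities, no general Varadhan lemma, and no compactness. Moving the exponent with time is an idea familiar from hypercontractivity \cite{gross}, and cutting time into short intervals is familiar from the local form of Novikov's criterion \cite[Corollary 3.5.14]{karatzas-shreve}.

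Later work has mostly sought finer conclusions under other hypotheses. Jabir \cite{jabir} bounds moments of the Girsanov density over short intervals and obtains a rate in total variation, assuming non-asymptotic moment bounds on the fluctuations of the drift. Della Maestra and Hoffmann \cite{dellamaestra-hoffmann} adapt the induction of \cite{lacker} to prove a Bernstein inequality for regular coefficients. The hierarchy method of \cite{lacker-hierarchy} gives optimal rates for pairwise and certain higher-order interactions, and \cite{hhmt} proves large deviation principles in the weak topology for classes of singular drifts. We know of no proof, other than the original one, that works under the hypotheses of \cite{lacker}.

One conclusion of \cite{lacker} needs a correction. Its large deviation bound is stated with the constant $e^{-LT}$, and this is false for small $LT$. We prove the bound with the optimal constant, which implies the original bound for every value of $LT$ for which that bound is valid. The other conclusions are proved exactly as originally stated.

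The results are stated in Section \ref{se:main}. Section \ref{se:proof} contains the whole proof of propagation of chaos. Section \ref{se:optimal}, which is needed only for optimality, constructs the example.

\section{Main results}\label{se:main}

\subsection{Notation and topologies}
Fix $T>0$ and $d \in \N$, and let $\C = C([0,T];\R^d)$ with the uniform norm. Write $\P(\C)$ for its Borel probability measures, and $\nu^t$ for the image of $\nu \in \P(\C)$ under $x \mapsto x_{\cdot\wedge t}$. The maps $\nu \mapsto \int\phi\,d\nu$, with $\phi$ bounded and Borel, generate a topology $\tau$ and a $\sigma$-field on $\P(\C)$. Measurability on $\P(\C)$ always refers to this $\sigma$-field, which is also the Borel $\sigma$-field of weak convergence \cite[Section 7.4]{bertsekas-shreve}.

Relative entropy is $H(\nu|\mu) = \int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu \ll \mu$, and is infinite otherwise. With $\|\gamma\|_{\mathrm{TV}} = \sup_{|\phi|\le1}\int\phi\,d\gamma$, Pinsker's inequality reads $\|\nu-\mu\|^2_{\mathrm{TV}} \le 2H(\nu|\mu)$.

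Our only input from large deviation theory is the upper bound in Sanov's theorem \cite[Theorem 6.2.10]{dembo-zeitouni}: if $Y^1,Y^2,\ldots$ are i.i.d.\ with law $\mu$, and $\Gamma \subset \P(\C)$ is $\tau$-closed and measurable, then
\begin{equation}\label{eq:sanov}
\limsup_{n\to\infty}\frac1n\log \mathrm{Prob}\Big(\frac1n\sum_{i=1}^n\delta_{Y^i} \in \Gamma\Big) \le -\inf_{\nu\in\Gamma}H(\nu|\mu).
\end{equation}

\subsection{The McKean-Vlasov equation}
We are given an initial law $\lambda_0$ on $\R^d$ and coefficients $b : [0,T]\times\C\times\P(\C) \to \R^d$ and $\sigma : [0,T]\times\C \to \R^{d\times d}$. The standing assumptions are those of \cite{lacker}:
\begin{itemize}
\item[(E)] Both coefficients are jointly measurable, and they do not anticipate: $\sigma(t,x) = \sigma(t,x_{\cdot\wedge t})$ and $b(t,x,\nu) = b(t,x_{\cdot\wedge t},\nu^t)$.
\item[(A)] The matrix $\sigma$ is everywhere invertible, $|\sigma^{-1}b| \le c$ for a constant $c$, and the equation $dX_t = \sigma(t,X)dW_t$ with $X_0\sim\lambda_0$ has a unique strong solution.
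\end{itemize}
A measure $\mu \in \P(\C)$ solves the McKean-Vlasov equation if it is the law of a weak solution of
\begin{equation}\label{eq:MV}
dX_t = b(t,X,\mu)dt + \sigma(t,X)dW_t, \qquad X_0 \sim \lambda_0.
\end{equation}

\subsection{Propagation of chaos}
For each $n$, take a weak solution, on a space $(\Omega,\F,\FF,\PP)$, of
\begin{equation}\label{eq:particles}
dX^{n,i}_t = b(t,X^{n,i},\widehat\mu^n)dt + \sigma(t,X^{n,i})dW^i_t, \qquad \widehat\mu^n = \frac1n\sum_{j=1}^n\delta_{X^{n,j}}.
\end{equation}
Here the $W^i$ are independent $\FF$-Wiener processes, and the initial states are $\F_0$-measurable and i.i.d.\ with law $\lambda_0$. Removing the drift by Girsanov's theorem leaves independent copies of the driftless equation in (A). Hence, as usual, \eqref{eq:particles} has a solution which is unique in law, and in particular exchangeable. Uniqueness in law holds for the same reason when $\widehat\mu^n$ is replaced by a fixed measure.

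For $x \ge 0$, let $\theta(x)$ be the unique number $\theta \in (0,1]$ with
\begin{equation}\label{eq:theta}
\theta - 1 - \log\theta = \int_0^{1-\theta}\frac{u}{1-u}\,du = \frac x2.
\end{equation}

\begin{theorem}\label{th:main}
Let \emph{(E)} and \emph{(A)} hold, and let $\mu$ solve the McKean-Vlasov equation. Suppose that the functions
\[
F_{s,t}(\nu) := \int_\C\int_s^t\big|\sigma^{-1}b(u,x,\nu) - \sigma^{-1}b(u,x,\mu)\big|^2du\,\nu(dx), \qquad 0 \le s<t \le T,
\]
are $\tau$-continuous and measurable, and that for some $L>0$
\begin{equation}\label{eq:assumption}
F_{s,t}(\nu) \le L(t-s)H(\nu|\mu) \quad \text{for all } s<t \text{ and } \nu\in\P(\C).
\end{equation}
Let $U$ be any $\tau$-open measurable set containing $\mu$, and let $k \in \N$. Then:
\begin{enumerate}
\item $\displaystyle \limsup_{n\to\infty}\frac1n\log\PP(\widehat\mu^n\notin U) \le -\theta(LT)\inf_{\nu\notin U}H(\nu|\mu)$.
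\item $\PP(\widehat\mu^n\notin U) \to 0$ as $n\to\infty$.
\item The law $P^{n,k}$ of $(X^{n,1},\ldots,X^{n,k})$ satisfies
\[
\lim_{n\to\infty}\|P^{n,k}-\mu^{\otimes k}\|_{\mathrm{TV}} = \lim_{n\to\infty}H(\mu^{\otimes k}|P^{n,k}) = 0.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.5]{lacker}, in the numbering of the arXiv version, except that $\theta(LT)$ stands in place of $e^{-LT}$. Sufficient conditions for \eqref{eq:assumption} are discussed there.

\begin{remark}
The proof uses only upper semicontinuity of $F_{s,t}$. Some form of \eqref{eq:sanov} must enter any proof, since (1) reduces to it, for closed sets not containing $\mu$, when $b=0$ and $L \downarrow 0$.
\end{remark}

\subsection{The optimal constant}
The factor $\theta(LT)$ cannot be increased.

\begin{theorem}\label{th:optimal}
Let $L,T>0$ and $\theta'>\theta(LT)$. There exist $(b,\sigma,\lambda_0)$, $\mu$ and $U$ satisfying the hypotheses of Theorem \ref{th:main}, with these values of $L$ and $T$, such that
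\[
\liminf_{n\to\infty}\frac1n\log\PP(\widehat\mu^n\notin U) > -\theta'\inf_{\nu\notin U}H(\nu|\mu) > -\infty.
\]
\end{theorem}

The left side of \eqref{eq:theta} decreases in $\theta$, so $\theta(x) \ge e^{-x}$ if and only if $x \ge 2(1-e^{-x})$. For $x>0$ this means $x \ge x_*$, where $x_* \approx 1.594$ is the positive root of $x = 2(1-e^{-x})$. Thus Theorem \ref{th:main} contains the bound stated in \cite{lacker} when $LT \ge x_*$, and Theorem \ref{th:optimal} refutes that bound when $LT<x_*$. For all $x$, \eqref{eq:theta} gives $\theta(x) \ge e^{-1-x/2}$.

\begin{remark}
The constant $e^{-LT}$ arises in \cite{lacker} by sending $p,q\to\infty$ in $(p^*q^*)^{-LTpq/2}$, where $p^*$ and $q^*$ are the conjugate exponents. Since $\log p^* \ge 1/p$, this quantity is at most $e^{-LT(p+q)/2}$, and its limit is in fact zero. Fixed $p$ and $q$ still give a positive constant, so the slip does not affect (2) or (3).
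\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

Write $\EE_t(M) = \exp(M_t - \frac12\qv{M}_t)$. The martingales $M$ below are continuous, start from zero, and have bounded quadratic variation. Hence $\EE(rM)$ is a martingale for every real $r$, and by definition
\begin{equation}\label{eq:power}
\EE_t(M)^r = \EE_t(rM)\exp\big(\tfrac12r(r-1)\qv{M}_t\big).
\end{equation}

\begin{lemma}\label{le:key}
Let $1<p<1/(1-\theta(LT))$. There is a partition $0=t_0<\cdots<t_m=T$, depending only on $(L,T,p)$, such that every martingale $M$ as above satisfies
\[
\E\big[\EE_T(M)^p\big] \le K := \max_{1\le j\le m}\E\exp\bigg(\frac{\qv{M}_{t_j}-\qv{M}_{t_{j-1}}}{L(t_j-t_{j-1})}\bigg).
\]
\end{lemma}

\begin{proof}
For $m \in \N$, put $q=(m+1)p$ and $\delta_j = \frac{2}{Lq}\cdot\frac{j/q}{1-j/q}$. As $m\to\infty$, the Riemann sum $\delta_1+\cdots+\delta_m$ tends to $\frac2L\int_0^{1/p}\frac{u}{1-u}du$, which exceeds $T$ by \eqref{eq:theta}. We may therefore fix $m$ and a partition with $t_j-t_{j-1} \le \delta_j$ for all $j$.

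Let $Z=\EE(M)$. We claim that $\E[Z_{t_j}^{q/(j+1)}] \le K$ for $j=0,\ldots,m$; the case $j=m$ is the lemma. The case $j=0$ holds because $K \ge 1$. Suppose the claim holds for $j-1$, and set
\[
r = q/j, \qquad V = \qv{M}_{t_j}-\qv{M}_{t_{j-1}}, \qquad Y = Z_{t_{j-1}}^r\,\EE_{t_j}(rM)/\EE_{t_{j-1}}(rM).
\]
The martingale property gives $\E[Y] = \E[Z_{t_{j-1}}^r] \le K$. Since $\frac12r(r-1) = 1/(jL\delta_j)$, the identity \eqref{eq:power} gives $Z_{t_j}^r = Ye^{V/(jL\delta_j)}$. Raise this to the power $j/(j+1)$ and apply H\"older's inequality:
\[
\E\big[Z_{t_j}^{q/(j+1)}\big] \le \E[Y]^{\frac{j}{j+1}}\,\E\big[e^{V/(L\delta_j)}\big]^{\frac1{j+1}} \le K. \qedhere
\]
\end{proof}

One family of measures serves for the whole theorem. Suppressing $n$ from the notation, define for $1 \le i,k \le n$
\[
\Delta^i_t = \sigma^{-1}b(t,X^{n,i},\widehat\mu^n) - \sigma^{-1}b(t,X^{n,i},\mu), \qquad N^k = -\sum_{i=1}^k\int_0^\cdot\Delta^i_t\cdot dW^i_t, \qquad \frac{dQ_k}{d\PP} = \EE_T(N^k).
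\]
The processes $\Delta^i$ are progressive and bounded by $2c$. By Girsanov's theorem, $B^i = W^i+\int_0^\cdot\Delta^i_t\,dt$ for $i \le k$ are independent $\FF$-Wiener processes under $Q_k$, and $X^{n,i}$ solves \eqref{eq:MV} driven by $B^i$. The law of the initial states is unchanged. By uniqueness in law,
\begin{equation}\label{eq:product}
(X^{n,1},\ldots,X^{n,k}) \text{ has law } \mu^{\otimes k} \text{ under } Q_k.
\end{equation}
For $Q := Q_n$ and the $Q$-martingale $M = \sum_{i=1}^n\int_0^\cdot\Delta^i_t\cdot dB^i_t$, we have
\begin{equation}\label{eq:density}
\frac{d\PP}{dQ} = \EE_T(M), \qquad \qv{M}_t-\qv{M}_s = nF_{s,t}(\widehat\mu^n).
\end{equation}

\medskip
\noindent\textbf{Proof of (1).}
Fix $s<t$ and let $G = F_{s,t}/(L(t-s))$, so that $0 \le G \le 4c^2/L$. Each set $\{G \ge a\}$ is $\tau$-closed and measurable, and $H(\cdot|\mu) \ge a$ on it by \eqref{eq:assumption}. By \eqref{eq:sanov} and \eqref{eq:product}, for every $\epsilon>0$,
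\[
\E^Q\big[e^{nG(\widehat\mu^n)}\big] \le \sum_{0\le\ell\le 4c^2/(L\epsilon)}e^{n(\ell+1)\epsilon}\,Q\big(G(\widehat\mu^n)\ge\ell\epsilon\big) \le e^{n\epsilon+o(n)}.
\]
The left side is thus $e^{o(n)}$. Now let $1<p<1/(1-\theta(LT))$. The partition in Lemma \ref{le:key} does not depend on $n$, so the lemma and \eqref{eq:density} give $\E^Q[\EE_T(M)^p] \le e^{o(n)}$. By H\"older's inequality,
\[
\PP(\widehat\mu^n\notin U) = \E^Q\big[\EE_T(M)1_{\{\widehat\mu^n\notin U\}}\big] \le e^{o(n)}\,Q(\widehat\mu^n\notin U)^{1-1/p}.
\]
Apply \eqref{eq:sanov} to the complement of $U$, and let $1-1/p$ increase to $\theta(LT)$.

\medskip
\noindent\textbf{Proof of (2).}
The topology $\tau$ is coarser than that of total variation, so $U$ contains a total variation ball of some radius $\epsilon>0$ around $\mu$. Pinsker's inequality gives $\inf_{\nu\notin U}H(\nu|\mu) \ge \epsilon^2/2$, and (1) applies.

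\medskip
\noindent\textbf{Proof of (3).}
Let $n \ge k$ and $N=N^k$. By \eqref{eq:power} with $r=4$, we have $\EE_T(N)^2 = \EE_T(4N)^{1/2}e^{3\qv{N}_T}$. Relative entropy does not increase on passing to marginals, so \eqref{eq:product}, Jensen's inequality under $Q_k$, and Cauchy-Schwarz under $\PP$ yield
\[
H(\mu^{\otimes k}|P^{n,k}) \le \E^{Q_k}\big[\log\EE_T(N)\big] \le \log\E^\PP\big[\EE_T(N)^2\big] \le \tfrac12\log\E^\PP\big[e^{6\qv{N}_T}\big].
\]
By exchangeability, $\E^\PP\qv{N}_T = k\,\E^\PP F_{0,T}(\widehat\mu^n)$. This tends to zero, because $F_{0,T}$ is bounded and (2) applies to $U=\{F_{0,T}<\epsilon\}$ for each $\epsilon>0$. As $\qv{N}_T \le 4c^2kT$, the right side of the display tends to zero too. Pinsker's inequality gives the convergence in total variation. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:optimal}}\label{se:optimal}

Take $d=1$, $\sigma=1$ and $\lambda_0=\delta_0$, and let $\mu$ be Wiener measure. We will build an interaction that helps the particles follow a prescribed drift $a(t)$, nearly as much as \eqref{eq:assumption} allows.

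\medskip
\noindent\textbf{The choice of $a$.}
For nonzero $a \in L^2[0,T]$, define
\[
h(t) = \frac12\int_0^ta(s)^2ds, \qquad J(a) = \frac1{2h(T)}\int_0^T\big(a(t)-\sqrt{Lh(t)}\big)^2dt.
\]
The function $u(t) = 1-\theta(Lt)$ satisfies $u(0)=0$ and $u' = L(1-u)/(2u)$ on $(0,T]$, by \eqref{eq:theta}. For $a = \sqrt{L/(u(1-u))}$ we find $a^2/2 = u'/(1-u)^2$, and therefore
\[
h = \frac{u}{1-u}, \qquad \sqrt{Lh} = ua, \qquad \big(a-\sqrt{Lh}\big)^2 = 2u', \qquad J(a) = 1-u(T) = \theta(LT).
\]
Since $J$ is continuous on $L^2[0,T]\setminus\{0\}$, we can choose instead a nonzero $a \in C^1[0,T]$ with $J(a)<\theta'$. Fix this $a$ and the corresponding $h$. (To see only that $e^{-LT}$ can fail, take $a=1$ and $LT=1/2$, which give $J(a) = 11/24 < e^{-1/2}$.)

\medskip
\noindent\textbf{The interaction.}
Let $\rho$ be the law of $W+\int_0^\cdot a(s)ds$ for a Wiener process $W$, and let
\[
\ell_t(x) = a(t)x_t - \int_0^ta'(s)x_s\,ds - h(t).
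\]
This is a jointly continuous version of the Cameron-Martin log-density. In particular $\int e^{\ell_t}d\mu=1$, $\int\ell_t\,d\rho = h(t)$, and $H(\rho|\mu)=h(T)$. For $R>0$, let $\ell^R_t = (-R)\vee(\ell_t\wedge R)$, and define
\[
G_t(\nu) = \int\ell^R_t\,d\nu - \log\int e^{\ell^R_t}d\mu, \qquad b(t,x,\nu) = \beta_t(\nu) := \sqrt{L\max(G_t(\nu),0)}.
\]
The drift is bounded, non-anticipative, and jointly continuous in $(t,\nu)$ for the weak topology, so (E) and (A) hold. The variational formula for relative entropy gives $G_t(\nu) \le H(\nu|\mu)$. It follows that $\beta_t(\mu)=0$, so $\mu$ solves the McKean-Vlasov equation, and that $F_{s,t}(\nu) = \int_s^t\beta_v(\nu)^2dv$ satisfies \eqref{eq:assumption}. By dominated convergence, $F_{s,t}$ is continuous for the metrizable weak topology, hence $\tau$-continuous and measurable.

As $R\to\infty$, we have $G_t(\rho)\to h(t)$ for each $t$, while $G_t(\rho) \le h(T)$. Consequently
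\[
I := \frac12\int_0^T\big(a(t)-\beta_t(\rho)\big)^2dt \longrightarrow J(a)h(T) < \theta'h(T).
\]
We may thus fix $R$ and $r$ with $I/\theta' < r < G_T(\rho)$. The set $U=\{G_T<r\}$ is $\tau$-open and measurable. It contains $\mu$ but not $\rho$, and
\begin{equation}\label{eq:infimum}
r \le \inf_{\nu\notin U}H(\nu|\mu) \le h(T).
\end{equation}

\medskip
\noindent\textbf{The lower bound.}
View $\widehat\mu^n$ as a function on $\C^n$, and let $A_n = \{\widehat\mu^n\notin U\}$. Under $\rho^{\otimes n}$, the law of large numbers gives $G_t(\widehat\mu^n)\to G_t(\rho)$ in probability for each $t$. Hence $\rho^{\otimes n}(A_n)\to1$, and by Girsanov's theorem and bounded convergence,
\[
\frac1nH(\rho^{\otimes n}|P^{n,n}) = \frac12\,\E^{\rho^{\otimes n}}\!\int_0^T\big(a(t)-\beta_t(\widehat\mu^n)\big)^2dt \longrightarrow I.
\]
Restricting relative entropy to the partition $\{A_n,A_n^c\}$ shows that
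\[
\rho^{\otimes n}(A_n)\log\frac1{P^{n,n}(A_n)} \le H(\rho^{\otimes n}|P^{n,n}) + \log2.
\]
We conclude that $\liminf_n\frac1n\log\PP(\widehat\mu^n\notin U) \ge -I > -\theta'r$. Together with \eqref{eq:infimum}, this proves the theorem. \hfill\qedsymbol

\end{document}
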